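\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
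\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\avg}{avg}

\title{Sharp asymptotics for counting generalized numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rr_k$ be the positive solution of $x^k=(x+1)^{k-1}$. For each $d\ge2$, we prove that the number $n_{g,d}$ of $d$-dimensional generalized numerical semigroups of genus $g$ satisfies
\[n_{g,d}=\rr_{2^d}^{\,g}\exp\left(-(\kappa_d+o(1))\,g^{(d-1)/d}\right)\]
for an explicit constant $\kappa_d>0$. The best previous upper bound was superexponential. Our result gives the optimal constant in a lower bound of Li and answers two of his questions. We also show that $n_{g+1,d}/n_{g,d}\to\rr_{2^d}$ and that the limit shape of a typical semigroup is a simplex.
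\end{abstract}

\maketitle

\section{Introduction}

Write $\NN_0=\{0,1,2,\dots\}$. A \emph{generalized numerical semigroup} (\emph{GNS}) of dimension $d$ is a submonoid $\Lambda\subseteq\NN_0^d$ with finite complement. The points of the complement are the \emph{gaps} of $\Lambda$, and their number is its \emph{genus}. The \emph{embedding dimension} $e(\Lambda)$ is the number of minimal generators of $\Lambda$. We study the number $n_{g,d}$ of GNSs of genus $g$ and dimension $d$ when $d$ is fixed and $g$ is large.

The case $d=1$ is well understood. Bras-Amor\'os~\cite{BA} conjectured that $n_{g+1,1}/n_{g,1}$ tends to the golden ratio $\varphi$, and Zhai~\cite{Zhai} confirmed this by proving that $n_{g,1}\sim C\varphi^g$. The structure of a typical numerical semigroup of large genus is described in~\cite{BKS,KS,KY}.

In higher dimensions the problem goes back to Failla, Peterson, and Utano~\cite{FPU}. Cisto, Delgado, and Garc\'ia-S\'anchez~\cite{CDG} computed small values and raised the possibility that $n_{g+1,2}/n_{g,2}\to\varphi^2$. The best bounds that we know of are due to Li~\cite{Li}. With $\rr_k$ denoting the positive solution of $x^k=(x+1)^{k-1}$, he proved that
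\begin{equation}\label{eq:li}
C_d^{g^{(d-1)/d}}\,\rr_{2^d}^{\,g}<n_{g,d}<\left((2e+o(1))(\ln g)^{d-1}\right)^g
\end{equation}
for some $C_d>0$. He also gave an upper bound of the same form as the left side for GNSs of depth~$2$. He asked~\cite[\S6.1]{Li} whether $n_{g,d}^{1/g}$ is bounded, and whether
\begin{equation}\label{eq:limit}
\lim_{g\to\infty}\left(n_{g,d}\,\rr_{2^d}^{-g}\right)^{g^{-(d-1)/d}}
\end{equation}
exists. Our main result answers both questions affirmatively.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, and let
\[c_d:=\frac{\rr_{2^d}+1}{\rr_{2^d}+2^d},\qquad \kappa_d:=\frac{(d!\,c_d)^{(d-1)/d}}{4\,(d-2)!}\ln(\rr_{2^d}+1).\]
Then
\[\ln n_{g,d}=g\ln\rr_{2^d}-\kappa_d\,g^{(d-1)/d}+O\left(g^{(d-1)/d-1/(200d^2)}\right).\]
The same estimate holds for the number of GNSs of depth at most $2$.
\end{theorem}

Thus $n_{g,d}^{1/g}\to\rr_{2^d}$, and the limit~\eqref{eq:limit} equals $e^{-\kappa_d}$. For large $g$, the lower bound in~\eqref{eq:li} holds with every $C_d<e^{-\kappa_d}$ and fails with every $C_d>e^{-\kappa_d}$. The sign of the second term is unexpected. For $d=2$, the depth $2$ data for $g\le87$ in~\cite[\S6.1]{Li} point to a limit of about $1.2$, whereas the true limit is $e^{-\kappa_2}\approx0.714$.

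We also obtain the analogue of the ratio conjecture of Bras-Amor\'os.

\begin{theorem}\label{thm:ratio}
For each $d\ge2$, we have $n_{g+1,d}/n_{g,d}\to\rr_{2^d}$ as $g\to\infty$. In particular, $n_{g+1,d}>n_{g,d}$ for all large $g$.
\end{theorem}

Theorem~\ref{thm:main} is not precise enough to imply this. Instead we use the following description of a typical GNS, in which $\|\bx\|:=x_1+\dots+x_d$.

\begin{theorem}\label{thm:shape}
Fix $d\ge2$ and $\eta>0$, and let $\mu:=(d!\,c_d\,g)^{1/d}$. There is a $\gamma>0$ such that, for large $g$, all but a proportion $\exp(-\gamma g^{(d-1)/d})$ of the GNSs $\Lambda\subseteq\NN_0^d$ of genus $g$ satisfy the following:
\begin{itemize}
\item[(a)] every nonzero $\bx\in\Lambda$ has $\|\bx\|\ge(1-\eta)\mu$;
\item[(b)] at most $\eta g$ gaps $\bx$ have $\|\bx\|\ge2\mu$;
\item[(c)] no gap $\bx$ has both $\|\bx\|>(2+\eta)\mu$ and $\min_ix_i>\eta\mu$;
\item[(d)] $|e(\Lambda)-(2^dc_d-1)g|\le\eta g$.
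\end{itemize}
\end{theorem}

The lower bound in Theorem~\ref{thm:main} comes from a small variation on Li's construction, so our main task is the upper bound. We express $n_{g,d}$ as an exponential moment for the semigroup generated by a random set $B\subseteq\NN_0^d$ of a particular constant density. This random model is due to De Loera, O'Neill, and Wilburne~\cite{DOW}; Bitonti and Kravitz~\cite{BK} studied its typical behavior in $\NN_0^d$ at small densities. We instead need the probability that $B+B$ misses very many points, a problem treated in one dimension by Green and Morris~\cite{GM}.

To estimate it, we cut $\NN_0^d$ into rays and write each ray as a sum of two nearly equal rays. We take this halving device from~\cite[\S4.1]{Li}, along with the observation that it yields a saving along the coordinate hyperplanes. Two further steps make the saving sharp. First, the sets $B$ that matter occupy a nearly convex region, and among convex regions the complement of a simplex has the least saving. Second, a container argument shows that the local fluctuations of $B$ contribute only $o(g^{(d-1)/d})$ to $\ln n_{g,d}$.

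\subsection{Outline}
Section~\ref{sec:prelims} fixes notation and collects some general tools. Section~\ref{sec:model} introduces the random model and reduces to a class of \emph{regular} sets, whose global and local structure we determine in Section~\ref{sec:structure}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:bounds}, and Theorems~\ref{thm:ratio} and~\ref{thm:shape} in Section~\ref{sec:typical}. Section~\ref{sec:future} lists some remaining questions.

\section{Preliminaries}\label{sec:prelims}

Throughout, $d\ge2$ is fixed and $g$ is sufficiently large. Implied constants depend only on $d$.

\subsection{Points and regions}
Points are written in bold and compared coordinatewise, and $\be_1,\dots,\be_d$ is the standard basis. A \emph{box} is a product of intervals of integers. For a lattice point $\bw$, let $\bw^-:=\lfloor\bw/2\rfloor$ and $\bw^+:=\lceil\bw/2\rceil$, rounded coordinatewise, so that $\bw^-+\bw^+=\bw$.

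Given a GNS $\Lambda$, put $\Lambda^*:=\Lambda\setminus\{\bz\}$. As in~\cite[\S3]{Li}, we consider the finite downward closed sets
\[\cR_1:=\NN_0^d\setminus(\Lambda^*+\NN_0^d),\qquad\cR_{\le2}:=\NN_0^d\setminus(\Lambda^*+\Lambda^*+\NN_0^d).\]
The GNS has \emph{depth at most $2$} if all of its gaps lie in $\cR_{\le2}$. Let $\partial$ be the number of points of $\cR_1$ with a zero coordinate, and let $\partial_i$ be the number whose only zero coordinate is the $i$-th. Note that $\partial_1+\dots+\partial_d\le\partial$.

\subsection{Constants}
We abbreviate $\rr:=\rr_{2^d}$ and $c:=c_d$, and set $p:=1/(\rr+1)$ and $q:=1-p$. The definitions give
\begin{equation}\label{eq:pq}
\rr=q/p,\qquad q^{2^d}=p,\qquad 1/c=2^dp+q.
\end{equation}
Since $p\le(1-p)^4$ and $0.72^4<0.28$, we have $p<0.28$. We also put
\[\Gamma:=g^{(d-1)/d},\qquad\mu:=(d!\,cg)^{1/d},\qquad\beta:=\frac{d\,\mu^{d-1}}{(d-1)!}.\]
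The simplex $\{\bx\ge\bz:\|\bx\|\le\mu\}$ has volume $cg$, its coordinate facets have total area $\beta$, and
\begin{equation}\label{eq:kappa}
p^{(d-1)\beta/(4d)}=e^{-\kappa_d\Gamma}.
\end{equation}

\subsection{Convexity}
We use the following stability version of the Brunn--Minkowski inequality.

\begin{theorem}[van Hintum--Spink--Tiba~\cite{HST}]\label{thm:hst}
There are constants $C,\delta>0$, depending only on $d$, such that if $A\subset\RR^d$ is a compact set of positive measure with $\vol(\frac{A+A}2\setminus A)\le\delta\vol(A)$, then
\[\vol(\conv(A)\setminus A)\le C\vol\left(\tfrac{A+A}2\setminus A\right).\]
\end{theorem}

The next lemma is a counterpart, for complements of convex sets, of an inequality of Meyer~\cite{Meyer}. The proof adapts his cone argument.

\begin{lemma}\label{lem:meyer}
Let $\cH\subset\RR_{\ge0}^d$ be a bounded downward closed set of volume $\lambda^d/d!>0$ whose complement in $\RR^d_{\ge0}$ is convex. Let $P_i$ be the $(d-1)$-dimensional volume of $\cH\cap\{x_i=0\}$. Then $\cH$ contains every $\bx\ge\bz$ with $\sum_iP_ix_i<d\vol(\cH)$, and
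\[(P_1\cdots P_d)^{1/d}\ge\lambda^{d-1}/(d-1)!.\]
\end{lemma}

\begin{proof}
Let $\bb\in\RR_{\ge0}^d\setminus\cH$ and $\by\in\cH$. As $\by\not\ge\bb$, the half-line from $\bb$ through $\by$ leaves the orthant at a point of a coordinate hyperplane. By convexity of the complement, this point lies in $\cH$. Hence $\cH$ is covered by the $d$ cones with apex $\bb$ over the sets $\cH\cap\{x_i=0\}$, and $\vol(\cH)\le\frac1d\sum_iP_ib_i$. This proves the first claim. Comparing volumes gives $(d\vol(\cH))^d\le d!\,P_1\cdots P_d\vol(\cH)$, which is the second.
\end{proof}

\subsection{Containers}
The following lemma is in the tradition of the granularization of Green and Ruzsa~\cite{GR} and of hypergraph containers~\cite{BMS,ST}; see Campos~\cite{Campos} for containers for sumsets. We give a direct proof of the version we need.

\begin{lemma}\label{lem:container}
Let $s\ge2$, and let $P\subset\ZZ^d$ satisfy $|P+P|\le s$. There is a family of $\exp(O(s^{3/4}\ln s))$ subsets of $P$ such that every $S\subseteq P$ is contained in a member $T$ with
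\[|\{(\bx,\by)\in T^2:\bx+\by\notin S+S\}|\le8s^{7/4}.\]
\end{lemma}

\begin{proof}
Let $\rho=s^{-1/4}$ and $Z=(P+P)\setminus(S+S)$. Write $\omega(X,X')$ for the number of pairs in $X\times X'$ with sum in $Z$. We use twice that $t(1-\alpha)^t\le1/\alpha$ for $t\ge0$ and $0<\alpha<1$.

Choose $S_1\subseteq S$ and $Z_1\subseteq Z$ by keeping each element independently with probability $\rho$, and let $T_1=P\setminus(Z_1-S_1)$. Then $S\subseteq T_1$. A point $\bx\in P$ lies in $T_1$ with probability $(1-\rho^2)^{\omega(\{\bx\},S)}$, so $\EE\,\omega(T_1,S)\le s\rho^{-2}$. By Markov's inequality, we may fix a choice with $|S_1|,|Z_1|\le4\rho s$ and $\omega(T_1,S)\le4s\rho^{-2}$.

Next choose $Z_2\subseteq Z$ by keeping each element with probability $\rho^3$, and let $T_2=P\setminus(Z_2-T_1)$. A point $\by\in P$ lies in $T_2$ with probability $(1-\rho^3)^{\omega(T_1,\{\by\})}$. Hence $\EE\,\omega(T_1,T_2)\le s\rho^{-3}$ and $\EE|S\setminus T_2|\le\rho^3\omega(T_1,S)\le4\rho s$. Fix a choice with $|Z_2|,|S\setminus T_2|\le16\rho s$ and $\omega(T_1,T_2)\le4s\rho^{-3}$.

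The set $T=(T_1\cap T_2)\cup(S\setminus T_2)$ contains $S$, and $\omega(T,T)\le\omega(T_1,T_2)+\omega(T_1,S)\le8s^{7/4}$. It is determined by $S_1$, $Z_1$, $Z_2$, and $S\setminus T_2$, each of which is a subset of $P$ or $P+P$ of size at most $16s^{3/4}$.
\end{proof}

\subsection{Missing sums in one dimension}
Let $A$ and $A'$ be independent random subsets of $\NN_0$ that contain $0$ and contain each positive integer independently with probability $q$.

\begin{lemma}\label{lem:onedim}
Both $\EE\,p^{-\frac37|\NN_0\setminus(A+A)|}$ and $\EE\,p^{-\frac54|\NN_0\setminus(A+A')|}$ are finite.
\end{lemma}

\begin{proof}
Both sumsets are almost surely cofinite. Let $(A'',z)$ be $(A,p^{-3/7})$ or $(A',p^{-5/4})$. Since $A\cup A''\subseteq A+A''$, summing over the largest missing element $t$ gives
\[\EE\,z^{|\NN_0\setminus(A+A'')|}\le1+\sum_{t\ge1}\EE\left[z^{|\{1,\dots,t\}\setminus(A\cup A'')|}\,1_{t\notin A+A''}\right].\]
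The $t$-th term factors over the pairs $\{a,t-a\}$. Each pair with $0<a<t/2$ contributes the same factor $\rho$, and the remaining points contribute at most $z^2$. So it suffices to show that $\rho<1$.

If $A''=A$, then at most one point of the pair lies in $A$, and
\[\rho=(pz)^2+2qpz=p^{8/7}+2(1-p)p^{4/7}.\]
If $A''=A'$, then either some point of the pair lies in neither set, or both lie in $A\setminus A'$, or both lie in $A'\setminus A$. Since $p^2z=p^{3/4}$, we get
\[\rho=p^{3/2}+2p^{3/4}(1-p^2)+2p^2(1-p)^2.\]
Every term in these expressions increases on $[0,0.28]$. At $p=0.28$, the two sums are less than $0.93$ and $0.94$, respectively.
\end{proof}

\section{A random model for generalized numerical semigroups}\label{sec:model}

In this section, we rewrite $n_{g,d}$ as an expectation and discard a negligible part of it.

\subsection{Weights}
For a GNS $\Lambda$ of genus $g$, let
\[G:=\NN_0^d\setminus(\Lambda^*+\Lambda^*),\qquad N:=|G|.\]
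The set $G$ consists of $\bz$, the gaps, and the minimal generators, so $N=g+1+e(\Lambda)$. If $\bx\in G$ and $\bz\le\ba\le\bx$, then $\ba$ or $\bx-\ba$ lies outside $\Lambda^*$. As in~\cite[\S4.2]{Li}, it follows that
\[\cR_1\subseteq\cR_{\le2}\subseteq G\subseteq\cA:=\Big\{\bx\in\NN_0^d:\prod_i(x_i+1)\le2g+2\Big\}.\]
Harmonic sums show that $|\cA|=O(g\ln^{d-1}g)$ and that $|\cA\cap\{x_i=t\}|=O(gt^{-1}\ln^{d-2}g)$ for $t\ge1$.

Let $B\subseteq\NN_0^d$ contain each point independently with probability $q$. Let $\cE$ be the event that $\bz\notin B$ and that the monoid $\Lambda$ generated by $B$ is a GNS of genus $g$. On this event, $G$ is disjoint from $B+B$, the set $G\cap B$ is the set of minimal generators, and $\Lambda^*+\NN_0^d=B+\NN_0^d$.

\begin{definition}
The \emph{weight} of an event $\cF$ is $\nu(\cF):=\EE\left[q^{-N}1_{\cE\cap\cF}\right]$.
\end{definition}

\begin{proposition}\label{prop:weight}
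For every GNS $\Lambda_0$ of genus $g$, we have $\nu(\Lambda=\Lambda_0)=\rr^{-g-1}$.
\end{proposition}

\begin{proof}
The event $\cE\cap\{\Lambda=\Lambda_0\}$ occurs exactly when $B$ avoids the $g+1$ points outside $\Lambda_0^*$ and contains the minimal generators of $\Lambda_0$. Its probability is $p^{g+1}q^{N-g-1}=\rr^{-g-1}q^N$.
\end{proof}

\subsection{Rays}
We use the parameters
\[\xi:=g^{1/(100d^2)},\qquad D:=\lceil g^{1/d}\xi\rceil,\qquad L:=D^{d-1}\sim\Gamma\xi^{d-1},\qquad\Delta:=\Gamma\xi^d.\]
Note that $g=\Gamma\xi^{100d}$ and $L\ln g=o(\Delta)$. The error term in Theorem~\ref{thm:main} is $O(\Gamma\xi^{-1/2})$.

\begin{definition}
A point $\bu\in\NN_0^d$ is a \emph{base of type $i$} if $u_j<D$ for all $j<i$, and either $i<d$ and $u_i=D$, or $i=d$ and $u_d=0$. Its \emph{ray} is $\bu+\NN_0\be_i$. Let $\cU$ consist of the bases that have type $d$ or lie in $\cA$. Let $\cW$ consist of the points $\bw$ for which $\bw^-$ and $\bw^+$ lie in $\cU$ and have the same type $i$. The \emph{target ray} of such a point is $\bw+\NN_0\be_i$.
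\end{definition}

The rays partition $\NN_0^d$, and those with base in $\cU$ cover $\cA$. The set $\cU$ contains $L$ bases of type $d$ and $O(\Gamma\xi^{-1}\ln^{d-2}g)$ others, so $|\cW|\le2^{d-1}|\cU|\le2^dL$. The target rays are pairwise disjoint. They cover every $\bx\in\cA$ with $x_j\ne2D-1$ for all $j<d$, the relevant type being the least $i<d$ with $x_i\ge2D$, or $d$ if there is none. Hence
\begin{equation}\label{eq:uncovered}
\text{all but $O(\Gamma\xi^{-1/2})$ points of $\cA$ lie on a target ray.}
\end{equation}

Let $\cU_0$ be the set of $\bu\in\cU$ that have $u_j=0$ for some $j$ different from the type of $\bu$. A base $\bu$ of type $i$ can equal $\bw^-$ only for $\bw=2\bu+\beps$, and $\bw^+$ only for $\bw=2\bu-\beps$, where $\beps\in\{0,1\}^d$ and $\epsilon_i=0$. In the second case, $u_j=0$ forces $\epsilon_j=0$. Thus any nonnegative numbers $t_\bu$ satisfy
\begin{equation}\label{eq:halving}
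\sum_{\bw\in\cW}(t_{\bw^-}+t_{\bw^+})\le2^d\sum_{\bu\in\cU}t_\bu-2^{d-2}\sum_{\bu\in\cU_0}t_\bu.
\end{equation}

For $\bu\in\cU$ and $\bw\in\cW$ of type $i$, define
\begin{gather*}
B_\bu:=\{t\in\NN_0:\bu+t\be_i\in B\},\qquad m_\bu:=\min B_\bu,\qquad A_\bu:=B_\bu-m_\bu,\\
G_\bw:=\{t\in\NN_0:\bw+t\be_i\in G\},\qquad Y_\bw:=|\NN_0\setminus(A_{\bw^-}+A_{\bw^+})|.
\end{gather*}
The variables $m_\bu$ and $A_\bu$ are all independent, with $\PP(m_\bu=t)=qp^t$ and with $A_\bu$ distributed as in Lemma~\ref{lem:onedim}. Since $G_\bw$ is disjoint from $B_{\bw^-}+B_{\bw^+}$, we have
\begin{equation}\label{eq:ray}
|G_\bw|\le m_{\bw^-}+m_{\bw^+}+Y_\bw.
\end{equation}

\begin{lemma}\label{lem:holder}
Let $\theta=60/59$. For every $\cW'\subseteq\cW$, we have $\EE\,q^{-\theta\sum_{\bw\in\cW'}Y_\bw}\le e^{O(|\cW'|)}$.
\end{lemma}

\begin{proof}
Different types are independent, so assume that $\cW'$ has a single type. The points with $\bw^-=\bw^+$ form one class. For each of the $2^{d-1}-1$ nonzero values of $\bw^+-\bw^-$, the pairs $\{\bw^-,\bw^+\}$ are the edges of a disjoint union of paths, which we split into two matchings. This gives $2^d-2$ more classes, and the $Y_\bw$ within any one class are independent.

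Let $a_0=\frac73\theta2^{-d}$ and $a_1=\frac45\theta2^{-d}$, so that $a_0+(2^d-2)a_1=\theta(\frac45+\frac{11}{15}2^{-d})\le1$. Apply H\"older's inequality with exponent $1/a_0$ for the first class and $1/a_1$ for the others. By~\eqref{eq:pq}, we have $q^{-\theta/a_0}=p^{-3/7}$ and $q^{-\theta/a_1}=p^{-5/4}$, so Lemma~\ref{lem:onedim} completes the proof.
\end{proof}

\subsection{Regular sets}
Let $H$ consist of the first $m_\bu$ points of the ray of each $\bu\in\cU$, and let $V:=|H|=\sum_{\bu\in\cU}m_\bu$. On the event $\cE$, we have $\cR_1\subseteq H$.

Let $y_\bu$ be the least $y\in\NN_0$ such that $|A_\bu\cap[0,t]|>(t+1)/2$ for all integers $t\ge y$, and put $M_\bu:=m_\bu+y_\bu$. Then
\begin{equation}\label{eq:dense}
|B_\bu\cap[0,t)|\ge(t-M_\bu)/2\quad\text{for all real }t.
\end{equation}
By the pigeonhole principle, $A_\bu+A_\bv$ contains every integer $t\ge\max(y_\bu,y_\bv)$. So if $\bu,\bv\in\cU$ and $\bu+\bv\in\cW$ have the same type, then
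\begin{equation}\label{eq:top}
G_{\bu+\bv}\subseteq[0,M_\bu+M_\bv).
\end{equation}

\begin{definition}
The set $B$ is \emph{regular} if $\cE$ occurs and:
\begin{itemize}
\item[(R1)] $2^dV\le N+\Delta$;
\item[(R2)] $\sum_{\bu\in\cU}y_\bu\le\Delta$;
\item[(R3)] every union $X$ of at most $2^dL$ boxes in $[0,g^2]^d$ has $|X\cap B|\ge q|X\setminus H|-\sqrt{\Delta|X\setminus H|}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:regular}
We have $\nu(B\text{ is not regular})\le e^{-\Omega(\Delta)}$.
\end{proposition}

\begin{proof}
Since $\PP(V>g^2)\le p^{g^2/2}\,\EE\,p^{-V/2}=p^{g^2/2}e^{O(L)}$ and $N\le|\cA|$, the event $V>g^2$ has weight $e^{-\Omega(g^2)}$. There are $e^{O(L\ln g)}=e^{o(\Delta)}$ vectors $m=(m_\bu)$ with $V\le g^2$, so it suffices to bound the contribution of each. The probability of a given $m$ is at most $p^V=q^{2^dV}$. Hence the failure of (R1) contributes at most $q^\Delta$.

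Conditional on $m$, the $y_\bu$ are independent and identically distributed, and they have an exponential tail because $q>1/2$. So (R2) fails with probability $e^{-\Omega(\Delta)}$. The points outside $H$ lie in $B$ independently with probability at least $q$. By Hoeffding's inequality, each of the $e^{O(L\ln g)}$ sets $X$ violates (R3) with probability at most $e^{-2\Delta}$. Thus the event $\cF$ that (R2) or (R3) fails has $\PP(\cF\mid m)\le e^{-\Omega(\Delta)}$.

By~\eqref{eq:uncovered}, \eqref{eq:halving}, and~\eqref{eq:ray}, we have $N\le2^dV+Y+O(L)$, where $Y=\sum_{\bw\in\cW}Y_\bw$ is independent of $m$. By H\"older's inequality and Lemma~\ref{lem:holder}, the contribution of $\cF$ is at most
\[e^{O(L)}\,\EE[q^{-Y}1_\cF\mid m]\le e^{O(L)}\,\PP(\cF\mid m)^{1/60}\le e^{-\Omega(\Delta)}.\qedhere\]
\end{proof}

\section{The structure of regular sets}\label{sec:structure}

In this section, we assume that $B$ is regular. Let $G^+$ consist of the first $M_{\bw^-}+M_{\bw^+}$ points of the target ray of each $\bw\in\cW$. By~\eqref{eq:uncovered} and~\eqref{eq:top} we have $|G\setminus G^+|=O(\Delta)$, while~\eqref{eq:halving}, (R2), and (R1) give $|G^+|\le2^d(V+\Delta)\le N+O(\Delta)$. Therefore
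\begin{equation}\label{eq:tight}
N=2^dV+O(\Delta),\qquad|G\setminus G^+|+|G^+\setminus G|=O(\Delta).
\end{equation}
In particular, $\sum_\bu M_\bu=O(g\ln^{d-1}g)$. Hence (R3) applies to $(G^+-\bb)\cap\NN_0^d$ for every $\bb\in\NN_0^d$.

\subsection{Global structure}
Our first goal is a sharp lower bound on $\partial$.

\begin{lemma}\label{lem:volume}
We have $V\ge cg-O(g/\xi)$.
\end{lemma}

\begin{proof}
Applying (R3) to $G^+$ and using~\eqref{eq:tight}, we get
\[N-g-1=|G\cap B|\ge q(N-V)-O(g/\xi).\]
Thus $g\le pN+qV+O(g/\xi)=(2^dp+q)V+O(g/\xi)$, and we conclude by~\eqref{eq:pq}.
\end{proof}

\begin{lemma}\label{lem:orthant}
For all $\bb,\bb'\in B$, we have $|G\cap(\bb+\bb'+\NN_0^d)|=O(\Delta)$.
\end{lemma}

\begin{proof}
Let $X=(G^+-\bb)\cap\NN_0^d$. If $\bx\in X\cap B$, then $\bx+\bb\in G^+\setminus G$. So $|X\cap B|=O(\Delta)$, and (R3) gives $|X\setminus H|=O(\Delta)$. It follows that
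\begin{equation}\label{eq:orthant}
|G^+\cap(\bb+\bb'+\NN_0^d)|\le|H\cap(\bb'+\NN_0^d)|+O(\Delta).
\end{equation}
On the other hand, if $\bx\in H$ lies on the ray of a base $\bu$ of type $i$, then $2\bx$ and $2\bx+\be_i$ are among the first $2m_\bu$ points of the target ray of $2\bu\in\cW$. Hence
\[2|H\cap(\bb'+\NN_0^d)|\le|G^+\cap(2\bb'+\NN_0^d)|.\]
Together with the case $\bb=\bb'$ of~\eqref{eq:orthant}, this gives $|H\cap(\bb'+\NN_0^d)|=O(\Delta)$. The lemma now follows from~\eqref{eq:orthant} and~\eqref{eq:tight}.
\end{proof}

Let $U:=B+\RR_{\ge0}^d$. The complements of $U$ and $U+U$ in $\RR_{\ge0}^d$ are $\cR_1+[0,1)^d$ and $\cR_{\le2}+[0,1)^d$. We next show that $U$ is nearly convex.

\begin{proposition}\label{prop:convex}
The set $\cH:=\RR_{\ge0}^d\setminus\conv(U)$ has volume at least $V-O(g/\xi)$.
\end{proposition}

\begin{proof}
Let $\alpha=1+\xi^{-2}$. For $\bx\in G$, form $\tilde\bx$ by rounding each coordinate down to the set $\{\lceil\alpha^j\rceil-1:j\in\NN_0\}$. Then $x_i+1\le\alpha(\tilde x_i+1)$ for all $i$, and $\tilde\bx$ takes $O((\xi^2\ln g)^d)$ values. If $\tilde\bx\in\cR_{\le2}$, then the cube $\bx+[0,1)^d$ lies in the dilate $\alpha(\cR_{\le2}+[0,1)^d)$, so this happens for at most $\alpha^d|\cR_{\le2}|$ points $\bx$. By Lemma~\ref{lem:orthant}, each value $\tilde\bx\notin\cR_{\le2}$ comes from $O(\Delta)$ points $\bx$. Therefore
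\[N\le\alpha^d|\cR_{\le2}|+O(\Delta\xi^{2d}\ln^dg)\le|\cR_{\le2}|+O(g/\xi).\]
Since $U\subseteq\frac12(U+U)$ and $\cR_1\subseteq H$, we deduce from~\eqref{eq:tight} that
\[V-O(g/\xi)\le2^{-d}|\cR_{\le2}|\le|\cR_1|\le V.\]
In particular, $\vol(\frac12(U+U)\setminus U)=O(g/\xi)$.

Now let $A=U\cap[0,R]^d$, so that $\frac12(A+A)\setminus A\subseteq\frac12(U+U)\setminus U$. For all large $R$, Theorem~\ref{thm:hst} applies and gives $\vol(\conv(A)\setminus U)=O(g/\xi)$, uniformly in $R$. Letting $R\to\infty$, we get $\vol(\conv(U)\setminus U)=O(g/\xi)$. Hence $\vol(\cH)\ge|\cR_1|-O(g/\xi)\ge V-O(g/\xi)$.
\end{proof}

\begin{corollary}\label{cor:boundary}
We have $\partial\ge(1-O(1/\xi))\beta$. Moreover, if $\delta>0$ is small and fixed and $\partial\le(1+\delta)\beta$, then $V\le(c+O(\delta))g$, and every $\bx\in\Lambda^*$ has $\|\bx\|\ge(1-O(\sqrt\delta))\mu$.
\end{corollary}

\begin{proof}
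We may assume that $\partial\le2\beta$. Apply Lemma~\ref{lem:meyer} to
\[\cH':=\{\bx\ge\bz:\bx+(1,\dots,1)\in\cH\}\subseteq\cH.\]
Since $\cH\subseteq\cR_1+[0,1)^d$, its volume satisfies
\[\lambda^d/d!\ge\vol(\cH)-\partial\ge V-O(g/\xi).\]
Thus $\lambda\ge(1-O(1/\xi))\mu$ by Lemma~\ref{lem:volume}. If $\bx\in\cH'$ and $x_i=0$, then $\lfloor\bx\rfloor+(1,\dots,1)-\be_i$ is counted by $\partial_i$, so $P_i\le\partial_i$. Therefore
\[\partial\ge P_1+\dots+P_d\ge d(P_1\cdots P_d)^{1/d}\ge(\lambda/\mu)^{d-1}\beta,\]
which proves the first claim.

If $\partial\le(1+\delta)\beta$, this chain gives $\lambda\le(1+\delta)\mu$, and so $V\le(c+O(\delta))g$. It also shows that the arithmetic and geometric means of the $P_i$ are both $(1+O(\delta))\beta/d$, which forces $P_i=(1+O(\sqrt\delta))\beta/d$ for every $i$. By Lemma~\ref{lem:meyer}, the set $\cH'$ contains all $\bx\ge\bz$ with $\|\bx\|<(1-O(\sqrt\delta))\mu$, and it is disjoint from $\Lambda^*$.
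\end{proof}

\subsection{Local structure}
Here we consider only type $d$. We put $k:=d-1$ and drop the last coordinate, so that bases range over $\{0,\dots,D-1\}^k$ and their sums over $\{0,\dots,2D-2\}^k$. Let
\[n:=\lceil\xi^{48d}\rceil,\qquad K:=\xi^{d+1},\qquad K':=CK,\]
where $C$ is a sufficiently large constant depending on $d$.

A \emph{cell} is a set of bases of the form $Q=\mathbf{o}+\{0,\dots,n\}^k$ with $\mathbf{o}\in n\NN_0^k$. Its \emph{interior} is $Q^\circ:=\mathbf{o}+\{1,\dots,n-1\}^k$, and we set $\cW_Q:=2\mathbf{o}+\{0,\dots,2n-1\}^k$. The sets $\cW_Q$ are pairwise disjoint. If $\bw\in\cW_Q$, then $\bw^\pm\in Q$. Conversely, if $\bw^-$ or $\bw^+$ lies in $Q^\circ$, then $\bw\in\cW_Q$.

\begin{definition}
A cell $Q$ is \emph{flat} if there is an affine function $f$, integer-valued at the vertices of $Q$, such that all $\bu,\bv\in Q$ satisfy
\begin{equation}\label{eq:flat}
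-K'\le f(\bu)\le m_\bu,\qquad G_{\bu+\bv}\subseteq[0,f(\bu)+f(\bv)+K').
\end{equation}
\end{definition}

\begin{proposition}\label{prop:flat}
All but $O(\Gamma/\xi)$ bases of type $d$ lie in the interior of a flat cell.
\end{proposition}

\begin{proof}
Let $\sigma(\bu,\bv):=M_\bu+M_\bv-|G_{\bu+\bv}|$. This is nonnegative by~\eqref{eq:top}, and $\sum_\bw\sigma(\bw^-,\bw^+)=O(\Delta)$ by~\eqref{eq:tight}.

\medskip\emph{Step 1: $\sigma$ is small on average near most cells.}
Let $J=D\xi^{-d}\ge\xi^{99d}$ and $\mathcal C=[2J,D-2J]^k$. Fix a smooth $\chi\colon\RR^k\to[0,1]$ that equals $1$ on $\mathcal C$, is supported in $[J,D-J]^k$, and has second derivatives $O(J^{-2})$. For $\bh\in\{-4n,\dots,4n\}^k$, Taylor's theorem gives
\begin{align*}
\sum_\bw\chi(\bw/2)(M_{\bw^-+\bh}+M_{\bw^+-\bh})
&=\sum_\bu M_\bu\sum_{\beps\in\{0,1\}^k}\big(\chi(\bu-\bh+\beps/2)+\chi(\bu+\bh-\beps/2)\big)\\
&=2^d\sum_\bu\chi(\bu)M_\bu+O(n^2J^{-2}g\ln^{d-1}g).
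\end{align*}
The error is $O(\Gamma)$, and the main term does not depend on $\bh$. Comparing with $\bh=\bz$, we find that
\[\sum_\bw\chi(\bw/2)\,\sigma(\bw^-+\bh,\bw^+-\bh)=O(\Delta).\]
Summing over $\bh$ shows that the total of $\sigma(\bu,\bv)$ over all bases $\bu,\bv\in\mathcal C$ with $\max_i|u_i-v_i|\le7n$ is $O(\Delta n^k)$.

For a cell $Q$, put $Q'=\mathbf{o}+\{-2n,\dots,3n\}^k$ and $Q''=\mathbf{o}+\{-3n,\dots,4n\}^k$. Call $Q$ \emph{good} if $Q''\subseteq\mathcal C$ and the average of $\sigma$ on $Q''\times Q''$ is at most $K$. Each point lies in $O(1)$ sets $Q''$, so only $O(\Delta/(Kn^k))$ cells with $Q''\subseteq\mathcal C$ fail to be good. Thus the number of bases that are not interior to a good cell is
\[O(JD^{k-1}+\Delta/K+L/n)=O(\Gamma/\xi).\]
It remains to show that a good cell $Q$ is flat.

\medskip\emph{Step 2: a local average of $M$ is nearly affine.}
Below, $\ba$ and $\ba'$ range independently over $\{-n,\dots,n\}^k$. Put
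\[F(\bu):=\avg_{\ba}M_{\bu+\ba},\qquad\Phi(\bw):=\avg_{\ba,\ba'}|G_{\bw+\ba+\ba'}|.\]
Since $Q$ is good, all $\bu,\bv\in Q'$ satisfy
\begin{equation}\label{eq:jensen}
F(\bu)+F(\bv)-\Phi(\bu+\bv)=\avg_{\ba,\ba'}\sigma(\bu+\ba,\bv+\ba')=O(K).
\end{equation}
We now use a standard stability argument for Jensen's equation. Temporarily translate $Q'$ to $\{0,\dots,5n\}^k$. Let $f_0$ be the affine function that agrees with $F$ at $\bz$ and at each $5n\be_i$, and let $\psi=F-f_0$. By~\eqref{eq:jensen}, the sum $\psi(\bu)+\psi(\bv)$ is determined up to $O(K)$ by $\bu+\bv$. Choose $t$ to maximize $|\psi(t\be_i)|$. One of $2t=0+2t$ and $2t=5n+(2t-5n)$ is a decomposition within $\{0,\dots,5n\}$, so $2|\psi(t\be_i)|\le|\psi(t\be_i)|+O(K)$. Hence $\psi=O(K)$ on the axes, and then $\psi(\bu)=\sum_i\psi(u_i\be_i)+O(K)=O(K)$. We have shown that $F=f_0+O(K)$ on $Q'$.

\medskip\emph{Step 3: bounds on every ray.}
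For $\bu,\bv\in Q'$, apply~\eqref{eq:top} to the pairs $(\bu+\ba,\bv-\ba)$ and average to get
\begin{equation}\label{eq:ceiling}
G_{\bu+\bv}\subseteq[0,F(\bu)+F(\bv)).
\end{equation}
The set $m_\bu+B_\bv$ is disjoint from $G_{\bu+\bv}$. Counting the elements of both sets in this interval by means of~\eqref{eq:dense}, we obtain
\[|G_{\bu+\bv}|+\tfrac12\big(F(\bu)+F(\bv)-m_\bu-M_\bv\big)\le F(\bu)+F(\bv)+1,\]
that is,
\[m_\bu\ge2|G_{\bu+\bv}|-F(\bu)-F(\bv)-M_\bv-2.\]
Fix $\bu\in Q$ and average over $\bv=\bu+\ba+\ba'\in Q'$. The average of $|G_{\bu+\bv}|$ is $\Phi(2\bu)=2f_0(\bu)+O(K)$. The average of $M_\bv$ is $\avg_\ba F(\bu+\ba)$, and both this and the average of $F(\bv)$ are $f_0(\bu)+O(K)$. Therefore $m_\bu\ge f_0(\bu)-O(K)$.

Finally, change $f_0$ by $O(1)$ on $Q$ so that it is integer-valued at the vertices, and subtract a suitable integer of size $O(K)$. By the last bound, \eqref{eq:ceiling}, and $F\ge0$, the resulting function $f$ satisfies~\eqref{eq:flat}.
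\end{proof}

In a flat cell, we can remove the terms $Y_\bw$ from~\eqref{eq:ray} while recording very little information about $B$.

\begin{proposition}\label{prop:cell}
For each cell $Q$, there is a family of $\exp(O(Kn^{3k/4}\ln g))$ tuples $(T_\bu)_{\bu\in Q^\circ}$ of cofinite subsets of $\NN_0$, not depending on $B$, with the following property. If $B$ is regular and $Q$ is flat, then some tuple in the family satisfies $B_\bu\subseteq T_\bu$ for all $\bu\in Q^\circ$ and
\[\sum_{\bw\in\cW_Q}|G_\bw|\le\sum_{\bw\in\cW_Q}(t_{\bw^-}+t_{\bw^+})+O(K^3n^{k-1/8}),\]
where $t_\bu:=|\NN_0\setminus T_\bu|$ for $\bu\in Q^\circ$ and $t_\bu:=m_\bu$ for $\bu\in Q\setminus Q^\circ$.
\end{proposition}

\begin{proof}
There are $g^{O(1)}$ possibilities for the function $f$ in~\eqref{eq:flat}. Given $f$, let
\[P=\{(\bu,t)\in Q^\circ\times\NN_0:f(\bu)\le t<f(\bu)+K'\}.\]
Because $f$ is affine, Lemma~\ref{lem:container} applies with $s=O(Kn^k)$. Let $T$ be the container of $B\cap P$, and put
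\[T_\bu=\{t\in\NN_0:(\bu,t)\in T\text{ or }t\ge f(\bu)+K'\}.\]
The number of possible tuples is as claimed, and $B_\bu\subseteq T_\bu$. Also, $\tau_\bu:=t_\bu-f(\bu)\ge0$ for every $\bu\in Q$.

Call a pair $(\bu,\bv)\in Q^\circ\times Q^\circ$ \emph{clean} if $T_\bu+T_\bv$ is disjoint from $G_{\bu+\bv}$. Since $T_\bu+T_\bv\supseteq\min T_\bu+T_\bv$ and $\min T_\bu\le t_\bu$, a clean pair has $|G_{\bu+\bv}|\le t_\bu+t_\bv$. If a pair is not clean, then by~\eqref{eq:flat} there are points $(\bu,t),(\bv,t')\in T$ whose sum lies in $G$, and hence outside $B+B$. So at most $8s^{7/4}=O(K^2n^{7k/4})$ pairs in $Q^\circ\times Q^\circ$ are not clean.

The pairs $(\bw^-+\bh,\bw^+-\bh)$ with $\bw\in\cW_Q$ and $\bh\in\{0,\dots,\lfloor n^{7/8}\rfloor\}^k$ are distinct. For each $\bh$, only $O(n^{k-1/8})$ of them lie outside $Q^\circ\times Q^\circ$. By averaging over $\bh$, we can therefore fix $\bh$ so that the pair is clean for all but $O(K^2n^{k-1/8})$ points $\bw\in\cW_Q$. When it is clean, we have
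\[|G_\bw|\le f(\bw^-)+f(\bw^+)+\tau_{\bw^-+\bh}+\tau_{\bw^+-\bh},\]
and otherwise~\eqref{eq:flat} gives $|G_\bw|\le f(\bw^-)+f(\bw^+)+O(K)$. Each $\bu\in Q^\circ$ occurs at most $2^d$ times as an entry of these pairs, so
\[\sum_{\bw\in\cW_Q}|G_\bw|\le\sum_{\bw\in\cW_Q}\big(f(\bw^-)+f(\bw^+)\big)+2^d\sum_{\bu\in Q^\circ}\tau_\bu+O(K^3n^{k-1/8}).\]
Each $\bu\in Q^\circ$ occurs exactly $2^d$ times as an entry of the pairs $(\bw^-,\bw^+)$ with $\bw\in\cW_Q$. As $\tau\ge0$ on $Q$, the two sums on the right total at most $\sum_{\bw\in\cW_Q}(t_{\bw^-}+t_{\bw^+})$.
\end{proof}

\section{Sharp asymptotic bounds on \texorpdfstring{$n_{g,d}$}{n(g,d)}}\label{sec:bounds}

In this section, we prove Theorem~\ref{thm:main}.

\subsection{Lower bound}
We use the simplex construction of~\cite[\S4.1]{Li}. The one change is that the first layer above the simplex may contain gaps, which is needed to reach the optimal constant.

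\begin{proposition}\label{prop:lower}
At least $\rr^g\exp(-\kappa_d\Gamma-O(g^{(d-2)/d}+\ln g))$ GNSs of genus $g$ have depth at most $2$.
\end{proposition}

\begin{proof}
Let $m=\lceil\mu\rceil$. Let $s_1=\binom{m+d-1}d$ and $s_2=\binom{2m+d-1}d-s_1$ be the numbers of points with $\|\bx\|<m$ and with $m\le\|\bx\|<2m$, respectively. Delete from $\NN_0^d$ all nonzero points of the first kind and any $j:=g+1-s_1$ points of the second. The result is a GNS of genus $g$ and depth at most $2$. Expanding the binomial coefficients, we get
\[s_1=cg+O(\Gamma),\qquad(2^d-1)s_1-s_2=2^{d-2}\,\frac{d-1}d\,\beta+O(g^{(d-2)/d}).\]
By~\eqref{eq:pq}, it follows that $j=ps_2+O(\Gamma)$. Stirling's formula then gives
\[\binom{s_2}j\ge p^{-j}q^{j-s_2}\exp\big(-O(\Gamma^2/g+\ln g)\big).\]
Finally, $p^{-j}q^{j-s_2}=\rr^{g+1}q^{(2^d-1)s_1-s_2}$ by~\eqref{eq:pq}, and we conclude by~\eqref{eq:kappa}.
\end{proof}

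\subsection{Upper bound}
Rays parallel to $\be_d$ produce no saving along the hyperplane $x_d=0$, so we arrange for this hyperplane to matter least. Call a GNS \emph{oriented} if $\partial_d\le\partial/d$. Every GNS becomes oriented after exchanging the last coordinate with a suitable one. By Proposition~\ref{prop:weight}, any family $\mathcal G$ of GNSs of genus $g$ that is invariant under permuting coordinates satisfies
\begin{equation}\label{eq:orient}
|\mathcal G|\le d\,\rr^{g+1}\,\nu(\Lambda\in\mathcal G\text{ and }\Lambda\text{ is oriented}).
\end{equation}

\begin{proposition}\label{prop:upper}
For every $b\ge0$, the event that $B$ is regular, $\Lambda$ is oriented, and $\partial\ge b$ has weight at most $p^{(d-1)b/(4d)}\exp(O(\Gamma\xi^{-1/2}))$.
\end{proposition}

\begin{proof}
Given such a set $B$, call $\bu\in\cU$ \emph{inner} if it lies in the interior of a flat cell, and \emph{outer} otherwise. By Proposition~\ref{prop:flat}, there are $O(\Gamma\xi^{-1}\ln^{d-2}g)$ outer bases, including those of type less than $d$. The \emph{record} of $B$ consists of the set of flat cells, a tuple from Proposition~\ref{prop:cell} for each flat cell, and the values $m_\bu\le g^2$ at the outer bases. There are at most $Ln^{-k}$ cells, so the number of records is at most
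\[\exp\left(O(LKn^{-k/4}\ln g+\Gamma\xi^{-1}\ln^{d-1}g)\right)=\exp(O(\Gamma\xi^{-1/2})).\]
It therefore suffices to bound the weight of the sets $B$ with a given record.

The record determines $t_\bu=|\NN_0\setminus T_\bu|$ for inner $\bu$ and $t_\bu=m_\bu$ for outer $\bu$. Let $\cW'$ be the set of $\bw\in\cW$ that do not lie in $\cW_Q$ for any flat cell $Q$, and let $Y'=\sum_{\bw\in\cW'}Y_\bw$. If $\bw\in\cW'$, then both $\bw^-$ and $\bw^+$ are outer, so $|\cW'|=O(\Gamma\xi^{-1/2})$. Apply~\eqref{eq:ray} on $\cW'$ and Proposition~\ref{prop:cell} on the flat cells. The errors from the cells total $O(LK^3n^{-1/8})=O(\Gamma\xi^{2-2d})$. Using~\eqref{eq:uncovered} and~\eqref{eq:halving}, we obtain
\[N\le2^d\sum_{\bu\in\cU}t_\bu-2^{d-2}\sum_{\bu\in\cU_0}t_\bu+Y'+O(\Gamma\xi^{-1/2}).\]
Every base in $\cU_0$ is outer. Moreover, every point of $\cR_1\subseteq H$ with $x_j=0$ for some $j<d$ lies on a ray with base in $\cU_0$. Hence $\sum_{\bu\in\cU_0}t_\bu\ge\partial-\partial_d\ge(d-1)b/d$. Since $q^{2^d}=p$, we conclude that
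\begin{equation}\label{eq:final}
q^{-N}\le p^{-\sum_\bu t_\bu}\,p^{(d-1)b/(4d)}\,q^{-Y'}\exp(O(\Gamma\xi^{-1/2})).
\end{equation}

Every $B$ with the given record lies in the event $\cF$ that $B_\bu\subseteq T_\bu$ for all inner $\bu$ and $m_\bu=t_\bu$ for all outer $\bu$. We have $\PP(\cF)\le p^{\sum_\bu t_\bu}$. The variable $Y'$ depends only on the sets $A_\bu$ with $\bu$ outer, so it is independent of $\cF$, and $\EE\,q^{-Y'}\le e^{O(|\cW'|)}$ by Lemma~\ref{lem:holder}. Integrating the right side of~\eqref{eq:final} over $\cF$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:boundary}, there is a number $b=(1-O(1/\xi))\beta$ such that $\partial\ge b$ for every regular $B$. Combining~\eqref{eq:orient} with Propositions~\ref{prop:regular} and~\ref{prop:upper}, and using~\eqref{eq:kappa}, we get
\[n_{g,d}\le d\,\rr^{g+1}\left(e^{-\Omega(\Delta)}+e^{-\kappa_d\Gamma+O(\Gamma\xi^{-1/2})}\right).\]
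Since $\Delta/\Gamma\to\infty$, this is the required upper bound. Proposition~\ref{prop:lower} gives the matching lower bound, already for depth at most $2$.
\end{proof}

\section{Typical generalized numerical semigroups}\label{sec:typical}

In this section, we use the cases of near equality in the upper bound to prove the other two theorems.

\subsection{The limit shape}
The second part of Corollary~\ref{cor:boundary} identifies the shape.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix $\delta>0$ small in terms of $\eta$ and $d$. We claim that (a)--(d) hold whenever $B$ is regular and $\partial\le(1+\delta)\beta$. Given this, \eqref{eq:orient} and Propositions~\ref{prop:regular} and~\ref{prop:upper} show that the number of exceptions is at most $\rr^g\exp(-(1+\delta-o(1))\kappa_d\Gamma)$. By Proposition~\ref{prop:lower}, we may then take $\gamma=\delta\kappa_d/2$.

Corollary~\ref{cor:boundary} gives (a). It also shows that $G$ contains all points with $\|\bx\|<2(1-O(\sqrt\delta))\mu$, of which there are $(2^dc-O(\sqrt\delta))g$. On the other hand, $N=2^dV+O(\Delta)\le(2^dc+O(\delta))g$. This proves (b), and also (d), since $e(\Lambda)=N-g-1$.

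In the same way, $H\supseteq\cR_1$ has only $O(\sqrt\delta\,g)$ points $\by$ with $\|\by\|\ge\mu$. Suppose that a gap $\bx$ violates (c). The box
\[X=\{\by\in\ZZ^d:|y_i-x_i/2|\le\eta\mu/(2d)\text{ for all }i\}\]
lies in $[0,g^2]^d$ and has $\Omega(\eta^dg)$ points, all with $\|\by\|\ge\mu$. As $\delta$ is small and $q>1/2$, (R3) gives $|X\cap B|>|X|/2$. But $X=\bx-X$, so $\bx\in B+B$, a contradiction.
\end{proof}

\subsection{Consecutive genera}
We compare $n_{g,d}$ with $n_{g+1,d}$ by double counting.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Fix a small $\eta>0$. Let $\Pi$ be the number of pairs of GNSs $\Lambda\supset\Lambda'$ of genera $g$ and $g+1$, and write $\Lambda=\Lambda'\cup\{\bx\}$. Given $\Lambda$, the possible points $\bx$ are exactly its minimal generators, and there are at most $|\cA|\le g^2$ of these. So Theorem~\ref{thm:shape}(d) gives
\[\Pi=(2^dc-1+O(\eta))\,g\,n_{g,d}.\]

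Only $o(n_{g,d})$ pairs have $\Lambda$ violating (a). In every other pair, the $(c-O(\eta))g$ nonzero points $\by$ with $\|\by\|<(1-\eta)\mu$ are gaps of $\Lambda'$, and $\bx$ is one of its remaining gaps. Hence
\[\Pi\le(1-c+O(\eta))\,g\,n_{g+1,d}+o(n_{g,d}).\]

Conversely, suppose that $\Lambda'$ satisfies (a)--(c) for genus $g+1$, and let $\mu'=(d!\,c(g+1))^{1/d}$. By (b), at least $(1-c-O(\eta))g$ of its gaps $\bx$ have $\|\bx\|>(1+2\eta)\mu'$ and $\min_ix_i>\eta\mu'$. For such a gap and any nonzero $\by\in\Lambda'\cup\{\bx\}$, properties (a) and (c) imply that $\bx+\by\in\Lambda'$. So $\Lambda'\cup\{\bx\}$ is a GNS, and
\[\Pi\ge(1-c-O(\eta))\,g\,n_{g+1,d}.\]
Since $\eta$ was arbitrary, $n_{g+1,d}/n_{g,d}\to(2^dc-1)/(1-c)=\rr$.
\end{proof}

\section{Future directions}\label{sec:future}

Theorem~\ref{thm:main} determines two terms of $\ln n_{g,d}$. Unlike Zhai's theorem, it does not determine $n_{g,d}$ up to a factor $1+o(1)$. We have not optimized the exponent $1/(200d^2)$, and the error in Proposition~\ref{prop:lower} is much smaller.

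\begin{question}
Does Theorem~\ref{thm:main} hold with error $O(g^{(d-2)/d}+\ln g)$?
\end{question}

By Theorem~\ref{thm:shape}, a typical GNS has only $o(g)$ gaps outside $\cR_{\le2}$. A single gap near a coordinate hyperplane can change the depth, however, so our results leave the following question from~\cite[\S6.1]{Li} open.

\begin{question}
For which $d\ge2$ does the proportion of GNSs of genus $g$ that have depth $3$ tend to $1$?
\end{question}

\end{document}
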